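\documentclass[11pt]{amsart}
\usepackage{amssymb,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\def\Q{\mathbb Q}\def\Z{\mathbb Z}\def\C{\mathbb C}\def\F{\mathbb F}
\def\P{\mathbb P}\def\O{\mathcal O}\def\HD{\mathit{HD}}
\def\wp{\mathfrak p}\def\fa{\mathfrak a}\def\fq{\mathfrak q}\def\fm{\mathfrak m}
\def\GL{\mathrm{GL}}\def\SL{\mathrm{SL}}\def\Frob{\mathrm{Frob}}\def\Nm{\mathrm N}
\def\cL{\mathcal L}\def\cG{\mathcal G}\def\cH{\mathcal H}\def\cF{\mathcal F}\def\cV{\mathcal V}

\begin{document}
\title{Modularity of hypergeometric character sums of length three and four}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Allen, Grove, Long and Tu identify certain hypergeometric character sums at $1$ with coefficients of a newform built from the Euler integrand. We show that it suffices for the integrand to be a congruence cusp form, apart from a necessary proviso on complex multiplication, and that the identity then holds at every good prime. We then remove the hypothesis on the integrand. For every primitive datum of length three, and every primitive datum of length four with integral exponent at $1$, the Galois representation is potentially automorphic and its $L$-function is meromorphic on $\C$. The Hilbert modular forms that occur may have partial weight one and weights of mixed parity.
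\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Galois representations coming from geometry are expected to be automorphic. In the hypergeometric case both sides of this expectation can sometimes be written down. The model is the formula of Ahlgren and Ono \cite{AO}, which expresses the analogue over $\F_p$ of ${}_4F_3(\frac12,\frac12,\frac12,\frac12;1,1,1;1)$ as $p$ plus the $p$th coefficient of $\eta(2\tau)^4\eta(4\tau)^4$.

Allen, Grove, Long and Tu \cite{I} turned this example into a method. Given a datum $\HD$ of length $3$ or $4$ with denominator $M$, they substitute a modular function into Euler's integral and obtain a $q$-series $f_\HD$. Their main result \cite[Theorem 2.1]{I} matches the character sums at $1$ with the coefficients of a newform, at primes $p>29$ with $p\equiv1\pmod M$. It has four hypotheses:
\begin{itemize}
\item $f_\HD$ is a congruence cusp form;
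\item $f_\HD$ is a $T_p$-eigenform with integer eigenvalue for every $p\equiv1\pmod M$;
\item the normalized character sums are rational integers;
\item the parameters satisfy inequalities needed for a supercongruence.
\end{itemize}
The method has since been applied to further finite lists of data \cite{II,Ro,MB}, and a variant appears in \cite{III}. Potential automorphy is known for hypergeometric representations of $G_\Q$ with distinct Hodge--Tate weights and in some low-dimensional cases; see the introduction of \cite{III}. For data of length two see \cite{GPR,Tr}.

We first show that the last three hypotheses and the restrictions on $p$ can be dropped, except in a CM case which we describe. We then drop the first hypothesis too, at the cost of a totally real base change. Here is what this gives for the main family of \cite{I},
\[
\HD(r,s)=\{\{\tfrac12,\tfrac12,r\},\{1,1,s\}\},\qquad
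\mathbb K_2(r,s)(\tau)=\frac{\eta(\tau/2)^{16s-8r-12}\eta(2\tau)^{8s+8r-12}}{\eta(\tau)^{24s-30}} .
\]
The notation is explained in \S\ref{s:results}.

\begin{theorem}\label{t:K2}
Let $r,s\in\Q$ be such that $\HD(r,s)$ is primitive.
\begin{enumerate}
\item Suppose that $\mathbb K_2(r,s)$ is a congruence cusp form in which a non-CM newform $g$ occurs. Then, for every prime $\wp$ above any $p\equiv1\pmod M$,
\[
\iota_\wp(r)(16)^{-1}\,\iota_\wp(\tfrac12)(-1)\,\P(\HD(r,s);1;\wp)=a_p(g).
\]
\item For arbitrary $r$ and $s$, the representation $W_{\HD(r,s)}$ is potentially automorphic, and its $L$-function is meromorphic on $\C$.
\end{enumerate}
\end{theorem}

This is a special case of Theorems \ref{t:A} and \ref{t:B}. Outside the congruence case we do not prove automorphy over $\Q(\zeta_M)$ itself in general. We reduce it to residual modularity at one prime (Remark \ref{r:Serre}).

For Theorem \ref{t:A} we replace supercongruences by a map into the cohomology of a modular curve. The comparison of hypergeometric and automorphic sheaves was used for traces of Hecke operators by Hoffman, Li, Long and Tu \cite{HLLT}. Here we follow the cohomology class of the integrand itself.

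The difficulty in Theorem \ref{t:B} is that the two Hodge--Tate weights may coincide at some embeddings and differ at others. We use the strategy of Buzzard and Taylor \cite{BT}, developed for Hilbert modular forms in \cite{Ka,GK,PS} and applied in partial weight one by Newton \cite{Ne}. In place of rigid analytic continuation we compare pole orders on the supersingular locus, in the spirit of \cite{BP}.

\section{Statement of Results}\label{s:results}

\subsection{Notation and hypergeometric character sums}
A datum of length $n$ is a pair $\HD=\{\{r_1,\dots,r_n\},\{q_1=1,q_2,\dots,q_n\}\}$ of lists of rational numbers. It is \emph{primitive} if no $r_i-q_j$ is an integer. Let $M$ be the least common denominator, and put
\[
K=\Q(\zeta_M),\qquad K^+=K\cap\mathbb R,\qquad \gamma(\HD)=-1+\sum_i(q_i-r_i).
\]
Deleting $r_n$ and $q_n$ gives a datum $\HD^\flat$.

For a prime $\wp\nmid M$ of $K$ and $a\in\frac1M\Z$, let $\iota_\wp(a)$ be the $\mu_M$-valued character of the residue field with $\iota_\wp(a)(x)\equiv x^{(\Nm\wp-1)a}\pmod\wp$, extended by $0$ at $0$. With $R_i=\iota_\wp(r_i)$ and $Q_i=\iota_\wp(q_i)$, the sum used in \cite{I} is
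\begin{equation}\label{e:P}
\P(\HD;z;\wp)=\sum_{x_2,\dots,x_n}\overline R_1(1-zx_2\cdots x_n)\prod_{i=2}^nR_i(x_i)\,\overline R_iQ_i(1-x_i).
\end{equation}

We fix isomorphisms $\overline\Q_\ell\cong\C$. Frobenius elements are geometric and correspond to uniformizers. The cyclotomic character $\epsilon$ has Hodge--Tate weight $-1$. Deligne's representation $\rho_g$ of a newform $g$ has trace $a_p(g)$ at $\Frob_p$.

As recalled in \S\ref{s:Katz}, for primitive $\HD$ the number $(-1)^{n-1}\P(\HD;1;\wp)$ is the trace of $\Frob_\wp$ on a representation of $G_K$ of dimension $n-1$. We write $W_\HD$ for its quotient of weight $n-1$. The kernel is zero if $\gamma(\HD)\notin\Z$, and is a character of smaller weight otherwise. We call $W_\HD$ \emph{automorphic over} a finite extension $K'/K$ if its Frobenius eigenvalues at almost all primes of $K'$ are the Satake parameters of an isobaric automorphic representation.

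\subsection{Main results}
Suppose that $q_i=1$ for $i<n$, and put $F^\flat(x)=\sum_m\prod_{i<n}\frac{(r_i)_m}{m!}\,x^m$. Let $q=e^{2\pi i\tau}$. For $t=Cq+O(q^2)\in\Q[[q]]$ with $C\ne0$, put
\[
f_\HD=(t/C)^{r_n}(1-t)^{q_n-r_n-1}F^\flat(t)\,\frac qt\frac{dt}{dq},\qquad
\chi_\HD(\wp)=\iota_\wp(r_n)(C)^{-1}\prod_{i=2}^{n-1}\iota_\wp(r_i)(-1).
\]
Let $e$ be the denominator of $r_n$. If $f_\HD$ is a congruence cusp form of weight $n$, then $f(\tau)=f_\HD(e\tau)\in\Q[[q]]$ lies in some $S_n(\Gamma_1(N))$. It is therefore a unique linear combination of forms $g(d\tau)$ with $g$ a newform. We say that the newforms in this combination \emph{occur} in $f_\HD$. A prime is \emph{good} if $M$ and $C$ are units there.

\begin{theorem}\label{t:A}
Let $\HD$ be primitive of length $n\in\{3,4\}$, with $0<r_i<1$ and $q_i=1$ for $i<n$. Let $t$ be a modular function, or any series as above that is algebraic over $\C(j)$. Assume that $f_\HD$ is a congruence cusp form of weight $n$. For good $\wp$, let $a(\wp)$ be the trace of $\Frob_\wp$ on $W^\sharp=\chi_\HD\otimes W_\HD$.
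\begin{enumerate}
\item If $n=3$ and $\gamma(\HD)\notin\Z$, then $a(\wp)=\chi_\HD(\wp)\P(\HD;1;\wp)$. If $n=4$, then $\{r_1,r_2,r_3\}=\{b,\frac12,1-b\}$ for some $b$, we have $q_4-r_4\in\frac12+\Z$, and
\[
a(\wp)=-\chi_\HD(\wp)\P(\HD;1;\wp)-\iota_\wp(b)(-1)\,\iota_\wp(r_4)(C)^{-1}\,\Nm\wp .
\]
\item For every $g$ occurring in $f_\HD$ there is a nonzero $G_K$-homomorphism $W^\sharp\to\rho_g$.
\item If some $g$ occurring in $f_\HD$ does not have CM by a subfield of $K$, then
\begin{equation}\label{e:iso}
(W^\sharp)^{ss}\cong\rho_g|_{G_K}\quad\text{for every $g$ occurring in $f_\HD$.}
\end{equation}
In all cases, \eqref{e:iso} holds if and only if $a(\wp)$ is real for almost all $\wp$ of degree one.
\item Assume \eqref{e:iso}, and let $\wp$ be any good prime, of norm $p^m$. Then $p$ does not divide the level of $g$, and
\[
a(\wp)=\alpha^m+\beta^m\in\Z,
\]
where $\alpha,\beta$ are the roots of the Hecke polynomial of $g$ at $p$. In particular $T_pf=a(\wp)f$ for all good $p\equiv1\pmod M$ with $p\nmid N$.
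\end{enumerate}
\end{theorem}

The integrality hypothesis of \cite[Theorem 2.1]{I} implies the reality condition in (3), as we check in \S\ref{s:A}. So Theorem \ref{t:A} contains that theorem, in which primitivity is implicit. The next two examples use the evaluations in the appendix of \cite{I}.

\begin{example}
Take $\HD=\{\{\frac13,\frac12,\frac23,\frac13\},\{1,1,1,\frac56\}\}$. Let $A=\sum_{x,y\in\Z}q^{x^2+xy+y^2}$ and $t=108(\eta(\tau)\eta(3\tau)/A)^6$. Then
\[
f=\eta(3\tau)^2\eta(9\tau)^2A(3\tau)^2=\sum b_mq^m=q+10q^4+11q^7+\cdots\in S_4(\Gamma_0(27)).
\]
Since $T_2f=18q^2+\cdots\neq0$, some newform occurring in $f$ does not have CM by $K=\Q(\sqrt{-3})$. Hence, for all $p\equiv1\pmod6$,
\[
-\chi_\HD(\wp)\P(\HD;1;\wp)=b_p+\iota_\wp(\tfrac13)(2)\,p .
\]
The right side is not real when $2$ is not a cube modulo $p$. Thus \cite[Theorem 2.1]{I} does not apply to this datum.
\end{example}

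\begin{example}
The CM proviso cannot be deleted. For $\HD=\{\{\frac14,\frac14,\frac12\},\{1,1,1\}\}$ and $t=-64\eta(2\tau)^{24}/\eta(\tau)^{24}$ we get $f=\eta(4\tau)^6$, which has CM by $K=\Q(i)$. Here $\gamma(\HD)=1$, so $\dim W^\sharp=1$ and \eqref{e:iso} fails.
\end{example}

The second theorem assumes nothing about the integrand or the lower parameters.

\begin{theorem}\label{t:B}
Let $\HD$ be any primitive datum of length $n=3$, or of length $n=4$ with $\gamma(\HD)\in\Z$. There is a finite totally real Galois extension $F/K^+$ such that $W_\HD$ is automorphic over $KF$. The Euler product $L(W_\HD,s)$ over $\wp\nmid M$ continues meromorphically to $\C$.

If $W_\HD$ is two-dimensional, irreducible and not induced, the automorphic representation is a twist by a Hecke character of the base change of a holomorphic Hilbert cusp form over $F$, with weights between $1$ and $n$.
\end{theorem}

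\section{Hypergeometric Galois representations}

\subsection{Katz's sheaves}\label{s:Katz}
Let $U=\mathbb A^1\smallsetminus\{0,1\}$, and let $\cL_a(h)$ be the Kummer sheaf with trace function $\iota_\wp(a)(h)$. Over $\C$ it is dual to the local system spanned by $h^a$.

\begin{theorem}[Katz {\cite[Chapter 8]{Katz}}]
For a primitive datum of length $m$ there is an $\ell$-adic sheaf $\mathcal P$ on $\mathbb G_m$ over $\Z[\zeta_M,1/M\ell]$ with trace function $(-1)^{m-1}\P(\HD;z;\wp)$. On $U$ it is lisse of rank $m$, tame, geometrically irreducible and pure of weight $m-1$. At $1$ it is a middle extension, and its monodromy is a pseudo-reflection. Over $\C$ it is dual to the solution sheaf of the hypergeometric equation, whose exponents are $1-q_j$ at $0$, $r_i$ at $\infty$, and $0,\dots,m-2,\gamma(\HD)$ at $1$.
\end{theorem}

Let $n\ge3$, let $\mathcal P^\flat$ be the sheaf of $\HD^\flat$, and put $\cG_0=\cL_{r_n}(x)\otimes\cL_{q_n-r_n}(1-x)\otimes\mathcal P^\flat$. All cohomology is taken over $\overline\Q$. The space $H^1_c(U,\cG_0)$ has dimension $n-1$ and is unramified outside $M\ell$. By \eqref{e:P}, its Frobenius traces are $(-1)^{n-1}\P(\HD;1;\wp)$.

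Write $H^1_!$ for the image of $H^1_c$ in $H^1$. It consists of the classes that vanish near each puncture, and it does not change when the curve is shrunk. We set $W_\HD=H^1_!(U,\cG_0)$, which is pure of weight $n-1$ by Deligne's theorem. By primitivity $\cG_0$ has no inertia invariants at $0$ or $\infty$, so there is an exact sequence
\begin{equation}\label{e:seq}
0\to\cG_0^{I_1}\to H^1_c(U,\cG_0)\to W_\HD\to0 .
\end{equation}
The first term has weight at most $n-2$. It is a line if $\gamma(\HD)\in\Z$, and zero otherwise.

Let $P_\wp$ be the characteristic polynomial of $\Frob_\wp$ on $W_\HD$. It is determined by purity and the sums \eqref{e:P} over all finite extensions of the residue field. Hence it is independent of $\ell$, lies in $K[X]$, and satisfies
\begin{equation}\label{e:equiv}
P_{\sigma\wp}=\sigma(P_\wp)\qquad(\sigma\in\mathrm{Gal}(K/\Q)).
\end{equation}

\subsection{Inertia invariants}
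Suppose that $q_i=1$ for $i<n$. For $m<n$ define
\begin{equation}\label{e:H}
H_1(z)=\overline R_1(1-z),\qquad H_m(z)=-R_m(-1)\sum_xR_m(x)\overline R_m(1-x)H_{m-1}(zx).
\end{equation}
These are the normalized sums of \cite[\S2.1]{I}, and $H_m$ is symmetric in $r_1,\dots,r_m$. The twist $\cH$ of $\mathcal P^\flat$ by $\prod_{i=2}^{n-1}R_i(-1)$ has trace function $H_{n-1}$.

\begin{lemma}\label{l:inv}
The space $\cH^{I_0}$ is a line on which $G_K$ acts trivially. If $n=4$ and $\{r_1,r_2,r_3\}=\{b,\frac12,1-b\}$, put $\cF=\cL_{1/2}(1-x)\otimes\cH$. Then $\Frob_\wp$ acts on $\cF^{I_1}$ by $\iota_\wp(b)(-1)\Nm\wp$.
\end{lemma}
\begin{proof}
We have $\sum_xR_m(x)\overline R_m(1-x)=-R_m(-1)$. So \eqref{e:H} gives $\sum_{z\ne0}H_m(z)=-1$ by induction. Thus $G_K$ acts trivially on the line $H^1_c(\mathbb G_m,\cH)$. The nonzero space $\cH^{I_0}$ embeds in this line, which proves the first claim.

In the same way $\cF^{I_\infty}\cong H^1_c(\mathbb G_m,\cL_{1/2}(-x)\otimes\cH)$. The three-dimensional space $H^1_c(U,\cF)$ contains $\cF^{I_0}\oplus\cF^{I_1}\oplus\cF^{I_\infty}$, and each summand is nonzero. With $\phi=\iota_\wp(\frac12)$, the eigenvalue on $\cF^{I_1}$ is therefore
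\[
-1+\sum_{z\ne0}\bigl(\phi(-z)-\phi(1-z)\bigr)H_3(z).
\]
Order the parameters so that $r_3=\frac12$, and put $u=zx$ in \eqref{e:H}. The expression becomes
\[
-1+\sum_{u\ne0}H_2(u)\sum_x\bigl(\phi((x-1)(x-u))-\phi(u(1-x))\bigr),
\]
where the term $x=0$ vanishes. The inner sum is $\Nm\wp-1$ for $u=1$ and $-1$ otherwise. So the eigenvalue is $H_2(1)\Nm\wp$. Finally $H_2(1)=-R_2(-1)\sum_{x\ne1}R_2(x)=R_2(-1)$.
\end{proof}

\subsection{Compatibility and oddness}
We return to a general primitive datum, and put $W=W_\HD$ and $w=n-1$.

\begin{proposition}\label{p:mot}
Suppose that $M\ge3$.
\begin{enumerate}
\item The representations $W^{ss}$ form a weakly compatible system with Hodge--Tate weights in $[0,w]$. For almost all $\ell$ split in $K$, they are crystalline at each $\wp\mid\ell$, and crystalline Frobenius has characteristic polynomial $P_\wp$.
\item Suppose that $W$ is two-dimensional, irreducible and not induced. Then its projectivization extends to $G_{K^+}$, and every complex conjugation has nontrivial image.
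\end{enumerate}
\end{proposition}
\begin{proof}
Let $V/\Q$ be the $\mu_M$-torsor
\[
y^M=(1-x_2\cdots x_n)^{-Mr_1}\prod_{i\ge2}x_i^{Mr_i}(1-x_i)^{M(q_i-r_i)}
\]
over the open set where all factors are invertible. For a suitable character $\varsigma$ of $\mu_M$, the virtual representation $\sum(-1)^iH^i_c(V)^\varsigma$ has traces $\P(\HD;1;\wp)$. Equivariant resolution and induction on the dimension write the class of $V$ as $\sum m_Y[Y]$, with each $Y/\Q$ smooth and projective with a $\mu_M$-action. Taking the parts of weight $w$ gives
\begin{equation}\label{e:virt}
[W]=\sum m_Y\,[H^w(Y)^\varsigma].
\end{equation}
In particular every constituent of $W$ is a subquotient of some $H^w(Y)$. Now (1) follows from the $p$-adic comparison theorems and from the equality of crystalline and $\ell$-adic characteristic polynomials on the image of an algebraic projector \cite{KM}.

For (2), let $c$ be any complex conjugation. By \eqref{e:virt}, $W$ has odd multiplicity in some $H=H^w(Y)^\varsigma$. An invariant polarization gives a perfect $(-1)^w$-symmetric pairing $\langle\ ,\ \rangle$ on $H^w(Y)$ with values in $\overline\Q_\ell(-w)$. Since $c$ exchanges $\varsigma$ and $\varsigma^{-1}$, the form $B(x,y)=\langle x,cy\rangle$ on $H$ is perfect. It is symmetric, and
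\[
B(\sigma x,c\sigma c\,y)=\epsilon(\sigma)^{-w}B(x,y)\qquad(\sigma\in G_K).
\]
Let $I$ be a maximal isotropic submodule. Then $I^\perp/I$ is an orthogonal sum of irreducible modules. By \eqref{e:equiv} and purity, $W\cong(W^c)^\vee(-w)$, so $W$ has the same multiplicity in $I$ as in $H/I^\perp$. Hence $W$ occurs in $I^\perp/I$ and itself carries such a symmetric form $B$.

Write $B(x,y)=x\wedge Dy$ with $D\in\GL(W)$. Symmetry says that $D$ has trace zero. The displayed identity then says that $c\mapsto D$ extends the projective representation. Since $W$ is not induced, its projective image has trivial centralizer. So the extension is independent of $c$.
\end{proof}

\section{Proof of Theorem \ref{t:A}}\label{s:A}

Put $r=r_n$, $s=q_n$ and $k=n-2$, and let
\[
\cG=\cL_r(x/C)\otimes\cL_{s-r}(1-x)\otimes\cH .
\]
Then $W^\sharp=H^1_!(U,\cG)$. Over $\C$, the sheaf $\cG$ is dual to the solution sheaf $\mathcal S$ of the equation of order $k+1$ satisfied by $y(x)=(x/C)^r(1-x)^{s-r}F^\flat(x)$. From now on we write $t$ for $t(q^e)$, so that
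\begin{equation}\label{e:form}
y(t)\,\frac{dt}{t(1-t)}=2\pi ie\,f(\tau)\,d\tau .
\end{equation}

Take $N\ge5$, and let $Y/K$ be the modular curve classifying elliptic curves with an embedding of $\mu_N$. Let $\cV$ be the $k$th symmetric power of the relative $H^1$ of the universal curve. The Tate curve embeds $K(Y)$ in $K((q))$. The series $t$ has rational coefficients, so it is algebraic over $K(Y)$. Hence $K(Y)(t)\subset K((q))$ is the function field of a geometrically connected curve $Z$. After shrinking $Y$ and $Z$, we have a finite \'etale map $\mathrm{pr}\colon Z\to Y$ and an \'etale map $t\colon Z\to U$.

\begin{lemma}\label{l:sheaf}
The functions $y,\tau y,\dots,\tau^ky$ form a basis of $t^*\mathcal S$, and $t^*\cG\cong\mathrm{pr}^*\cV$ over $K$.
\end{lemma}
\begin{proof}
The image of $\pi_1(Z(\C))$ in $\Gamma_1(N)$ has finite index. By \eqref{e:form}, a loop whose image has bottom row $(c,d)$ multiplies $y(t)$ by $(c\tau+d)^k$. So the continuations of $y(t)$ span the same space as the $\tau^iy$, and the monodromy on this space is $\mathrm{Sym}^k$. By dimension this space is all of $t^*\mathcal S$. Thus the two sheaves are geometrically isomorphic and geometrically irreducible. They therefore differ by a character of $G_K$.

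Pull both back to $K((q))$ and take inertia invariants. For $\cV$ we get the trivial character, by Tate uniformization. The Kummer factors of $\cG$ become trivial, because $(t/C)^r$ and $(1-t)^{s-r}$ lie in $K((q))$. Since $\cH$ is unipotent at $0$, the invariants of $t^*\cG$ are $\cH^{I_0}$. This is the trivial character by Lemma \ref{l:inv}, so the two sheaves agree.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:A}]
(1) The case $n=3$ follows from \eqref{e:seq}. Let $n=4$. By Lemma \ref{l:sheaf}, the solutions $F^\flat,\tau F^\flat,\tau^2F^\flat$ satisfy a nondegenerate quadratic relation. So the equation of $F^\flat$ is the symmetric square of a Fuchsian equation of order two, and its exponents at each point form an arithmetic progression. At $1$ they are $0$, $1$ and $2-r_1-r_2-r_3\in(-1,2)$. Hence the last one is $\frac12$. The exponents at $\infty$ then have the form $b,\frac12,1-b$.

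The second-order equation has exponent difference $\frac12$ at $1$. So near $x=1$ both $\tau$ and every branch of $F^\flat$ are meromorphic in $\sqrt{1-x}$. The function $\tau$ takes values in the upper half-plane on a punctured disc, and so also at its centre, by the open mapping theorem. By \eqref{e:form}, $y$ is meromorphic in $\sqrt{1-x}$. Thus $2(s-r)\in\Z$, and primitivity gives $s-r\in\frac12+\Z$. Now $\cG=\cL_r(x/C)\otimes\cF$, and the formula follows from \eqref{e:seq} and Lemma \ref{l:inv}.

(2) Lemma \ref{l:sheaf} gives a $G_K$-homomorphism
\[
\mathrm{pr}_*t^*\colon W^\sharp\to H^1_!(Y,\cV).
\]
The inclusion of $\mathcal S$ in the holomorphic functions is a holomorphic section $\mathbf e$ of the flat bundle of $\cG$. Let $\Xi\in H^1(U,\cG)$ be the class of $\mathbf e\,dx/(x(1-x))$. By \eqref{e:form}, the pullback of this form has coordinates $2\pi ie\,\tau^if(\tau)d\tau$ for $0\le i\le k$. So $t^*\Xi$ is a nonzero multiple of $\mathrm{pr}^*[f]$, where $[f]$ is the Eichler--Shimura class.

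The class $[f]$ vanishes near all punctures, and pullback to a finite cover of a punctured disc is injective on cohomology. Hence $\Xi\in W^\sharp$, and the image of $W^\sharp$ contains $[f]$.

By Eichler--Shimura and Deligne \cite{De}, $H^1_!(Y,\cV)$ is a direct sum of Hecke eigenspaces indexed by newforms $g$. The class $[f]$ has a nonzero component exactly when $g$ occurs. As a Galois module this eigenspace is a sum of copies of $\rho_g$, or of $\rho_{\bar g}$, according to the model of $Y$. The distinction does not matter: $f$ has rational coefficients, so $g$ occurs if and only if $\bar g$ does. Projection to one copy proves (2).

(3) Suppose that $\rho_g|_{G_K}$ is reducible. The representation $\rho_g$ is irreducible \cite{Ri} and has distinct Hodge--Tate weights. By Clifford theory it is induced from a quadratic subfield of $K$. So $g$ has CM by that field, which is imaginary \cite{Ri}, and $\rho_g|_{G_K}=\theta\oplus\theta^c$ with $\theta\ne\theta^c$.

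Assume the reality condition. Then $(W^\sharp)^{ss}$ is isomorphic to its conjugate by $c$, by \eqref{e:equiv} and Chebotarev's theorem. Let $g$ occur in $f_\HD$. If $\rho_g|_{G_K}$ is irreducible, the map in (2) is an isomorphism, since $\dim W^\sharp\le2$. Otherwise one of $\theta,\theta^c$ is a constituent of $W^\sharp$, and hence both are. This proves \eqref{e:iso}.

Conversely, suppose that $(W^\sharp)^{ss}\cong\rho_g|_{G_K}$ for one $g$. By (2), this is automatic if $g$ does not have CM by a subfield of $K$. Then $a(\wp)$ is an algebraic integer depending only on the prime below $\wp$. By \eqref{e:equiv} and the same property of $\chi_\HD$, it lies in $\Z$. So the reality condition holds, and (3) follows.

(4) The isomorphism \eqref{e:iso} holds for all $\ell$ once it holds for one, so take $\ell\ne p$. Then $\rho_g$ is unramified at $\wp$. Since $p$ is unramified in $K$, it is unramified at $p$. By Carayol's theorem $p$ does not divide the level of $g$. Comparing traces finishes the proof.
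\end{proof}

Finally, suppose that $\chi_\HD(\wp)\P(\HD;1;\wp)\in\Z$ at the split primes, as assumed in \cite{I}. Then $H^1_c(U,\cG)^{ss}$ is isomorphic to its conjugate by $c$. So is its part of weight $n-1$, which gives the reality condition.

\section{Hilbert modular forms of partial weight one}

\subsection{A lifting theorem}\label{s:nu}
In this section $F$ is totally real and $p\ge7$ splits completely in $F$. Let $\O$ be the ring of integers of a sufficiently large finite extension of $\Q_p$, with uniformizer $\varpi$. Let $\rho\colon G_F\to\GL_2(\O)$ be continuous, almost everywhere unramified and totally odd, with determinant of finite order. We assume:
\begin{enumerate}
\item[(a)] $\bar\rho$ is modular, and its image contains a conjugate of $\SL_2(\F_p)$;
\item[(b)] for each $v\mid p$ there is a character $\kappa_v$ such that $\rho_v\otimes\kappa_v$ is crystalline with Hodge--Tate weights $0$ and $k_v-1$, where $1\le k_v\le4$;
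\item[(c)] for $v\in\Sigma:=\{v:k_v=1\}$, the Frobenius eigenvalues $\alpha_v,\beta_v$ of the unramified representation $\rho_v\otimes\kappa_v$ are distinct.
\end{enumerate}

Each $v\mid p$ gives an embedding $F\to\Q_p\subset\C$, and so a real place. For an idele $x$ we use the multi-index notation $x_p^k$ and $x_\infty^k$. When the $k_v$ have mixed parity, no twist of $\rho$ is de Rham; see \cite{Pa} for this phenomenon. We therefore twist by a character which is $p$-adic at $p$ and archimedean at infinity.

By (b), the character $\kappa_v(x)^2x^{k_v-1}$ of $\Z_p^\times$ has finite order. Hence $\prod_v\kappa_v(x)\cdot x_\infty^{(k-1)/2}$ has finite order on the totally positive units of $F$. By Chevalley's theorem it is trivial on those that are $1$ modulo a suitable integer prime to $p$. So there is a homomorphism $\nu\colon\mathbb A_F^\times/F^\times\to\C^\times$ such that
\begin{itemize}
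\item $\nu$ is trivial on an open subgroup of the ideles away from $p\infty$;
\item $\nu_v=\kappa_v$ on $\Z_p^\times$ for $v\mid p$;
\item $\nu(x)=x_\infty^{(k-1)/2}$ for totally positive $x\in F_\infty^\times$.
\end{itemize}
Then $\Omega(x)=\det\rho(x)\,\nu(x)^2x_p^{k-1}x_\infty^{1-k}$ is a Hecke character of finite order. In particular the $\nu_u$ with $u\nmid p\infty$ have bounded finite order. After an unramified twist of $\kappa_v$ we may assume that $\nu_v=\kappa_v|\cdot|^{(k_v-1)/2}$.

\begin{theorem}\label{t:lift}
There is a cuspidal Hilbert eigenform $\pi$ over $F$ of weight $k$ whose Satake parameters at almost all $u$ are the eigenvalues of $(\rho_u\otimes\nu_u)(\Frob_u)$.
\end{theorem}

Let $\rho'$ be a lift of $\bar\rho$ with determinant $\det\rho$ such that every $\rho'_v\otimes\kappa_v$ is crystalline. Define Frobenius-semisimple Weil--Deligne representations
\[
\sigma_u(\rho')=\mathrm{WD}(\rho'_u)\otimes\nu_u\quad(u\nmid p),\qquad
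\sigma_v(\rho')=\mathrm{WD}(\rho'_v\otimes\kappa_v)\otimes|\cdot|^{(k_v-1)/2}\quad(v\mid p).
\]
Let $L/F$ be a CM quadratic extension in which $p$ splits completely, and choose a place above each $v$. This choice is also a CM type. Take a Hecke character $\psi_L$ with infinity type $(|z_\infty|/z_\infty)^{k-1}$. Then
\[
\chi_L(z)=\nu(\Nm_{L/F}z)\,\psi_L(z)^{-1}z_p^{k-1}z_\infty^{1-k}
\]
is $p$-adically continuous and trivial on $L^\times L_\infty^\times$. It is thus a character of $G_L$. By construction $\rho'|_{G_L}\otimes\chi_L$ is potentially crystalline above $p$, and at each finite place $\tilde u\mid u$
\begin{equation}\label{e:WD}
\mathrm{WD}\bigl((\rho'\otimes\chi_L)_{\tilde u}\bigr)\otimes\psi_{L,\tilde u}=\sigma_u(\rho')|_{L_{\tilde u}} .
\end{equation}

\subsection{Regular weights}
We use the terminology of \cite{BLGGT}. Ordinary crystalline representations and Fontaine--Laffaille representations are potentially diagonalizable \cite[Lemma 1.4.3]{BLGGT}.

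\begin{theorem}[{\cite[Theorems 4.2.1, 4.4.1 and 2.3.2]{BLGGT}}]\label{t:BL}
Let $L$ be a CM field with $\zeta_p\notin L$, where $p\ge7$. Let $(\bar r,\bar\mu)$ be two-dimensional, polarized and ordinarily automorphic, with $\bar r|_{G_{L(\zeta_p)}}$ irreducible.
\begin{enumerate}
\item Every regular algebraic polarized lift that is potentially diagonalizable above $p$ is automorphic.
\item Fix an algebraic multiplier and a finite set of places, split over $L^+$, which contains the ramified places and those above $p$. At each of them fix a component of the local lifting ring, regular and potentially diagonalizable above $p$. The resulting polarized deformation ring is finite over $\O$.
\end{enumerate}
\end{theorem}

By \cite[Theorem 2.1.2]{BLGG}, $\bar\rho$ has an ordinary modular lift over a solvable totally real extension $F_1/F$. Call $L=FE$ \emph{admissible} if $E$ is imaginary quadratic, $p$ splits in $E$, and $E\not\subset F_1(\zeta_p)$. Since $\rho'$ is odd, any twist $\rho'|_{G_L}\otimes\chi$ is polarized and totally odd. Its multiplier is $\det\rho$ times the composite of $\chi$ with the transfer.

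The group $\SL_2(\F_p)$ is perfect, so Theorem \ref{t:BL} applies to $\bar\rho\otimes\bar\chi_L$ over $LF_1$. It also applies over $LF_1E'$ for any imaginary quadratic $E'\not\subset LF_1(\zeta_p)$. A suitable choice of $E'$ meets the splitting condition in (2).

\begin{lemma}\label{l:reg}
Let $\rho'$ be as above and almost everywhere unramified. Suppose that the Hodge--Tate weights of each $\rho'_v\otimes\kappa_v$ differ by $k'_v-1>0$, and that this representation is potentially diagonalizable. Then there is a cuspidal Hilbert eigenform $\pi'$ of weight $k'$ and central character $\Omega$ whose parameter at every finite place $u$ is $\sigma_u(\rho')$.
\end{lemma}
\begin{proof}
For admissible $L$, the representation $\rho'|_{G_L}\otimes\chi_L$ is automorphic, by Theorem \ref{t:BL}(1) and solvable descent \cite[Lemma 2.2.2]{BLGGT}. By local-global compatibility \cite{Ca} and \eqref{e:WD}, there is a cuspidal $\Pi_L$ whose finite parameters are the restrictions of the $\sigma_u(\rho')$. It is invariant under $\mathrm{Gal}(L/F)$.

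Fix an admissible $L_0$, and let $\pi_1,\pi_2$ be the two descents of $\Pi_{L_0}$ to $F$. For any other admissible $L$, the representations $\Pi_L$ and $\pi_1$ have the same cuspidal base change to $LL_0$. So $\Pi_L$ is the base change of $\pi_1$ or of $\pi_2$.

Suppose that each $\pi_i$ had the wrong parameter at some place $u_i$. Choosing $L$ split at $u_1$ and $u_2$ would give a contradiction. So one of them, $\pi'$, has all the required parameters. At the real place attached to $v$, its parameter restricts to a sum of two characters of $\C^\times$ with ratio $(z/\bar z)^{k_v'-1}$. Hence $\pi'$ is a discrete series of weight $k'_v$ there.
\end{proof}

\subsection{Approximation by regular weights}
Let $S$ consist of the places above $p$ and the finite places where $\rho$ or $\nu$ ramifies. Put $d_m=(p-1)p^m$. Write $\mathrm{ur}(\alpha)$ for the unramified character with Frobenius value $\alpha$. The next proof plays finiteness against a dimension bound, as in the work of B\"ockle and of Khare and Wintenberger \cite{KW}.

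\begin{lemma}\label{l:approx}
Fix an ordering of each pair $\alpha_v,\beta_v$. After enlarging $\O$, there are $\rho_m\colon G_F\to\GL_2(\O)$ converging uniformly to a conjugate of $\rho$, with the following properties. They are unramified outside $S$, have determinant $\det\rho$, and satisfy \textup{(b)} for $v\notin\Sigma$. For $v\in\Sigma$,
\begin{equation}\label{e:ord}
\rho_{m,v}\otimes\kappa_v\cong\begin{pmatrix}\epsilon^{d_m}\mathrm{ur}(\alpha_{v,m})&*\\0&\epsilon^{-d_m}\mathrm{ur}(\beta_{v,m})\end{pmatrix},\qquad\alpha_{v,m}\to\alpha_v .
\end{equation}
\end{lemma}
Representations of the shape \eqref{e:ord} are crystalline, since $2d_m\ge2$.
\begin{proof}
For $u\in S$ let $R_u^\square$ be the lifting ring of $\bar\rho_u$ with determinant $\det\rho$. We define an $\O$-flat equidimensional $R_u^\square$-algebra $R_u$. For $u\nmid p$ take the maximal reduced $\O$-flat quotient, of relative dimension $3$. For $v\mid p$ outside $\Sigma$ take the Fontaine--Laffaille quotient defined by (b), of relative dimension $4$. See \cite[\S3]{Gee} for both.

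For $v\in\Sigma$, let $\theta_v$ be the universal deformation of the reduction of $\mathrm{ur}(\alpha_v)$. It is defined over a power series ring $B_v$ in two variables. Inside the projective line over $R_v^\square\widehat\otimes B_v$, let $\mathcal Z_v$ be the scheme of lines on which the universal lift, twisted by $\kappa_v$, acts through $\theta_v$. Let $\operatorname{Spec}R_v$ be its scheme-theoretic image.

An unramified mod $p$ character of $G_{\Q_p}$ has $H^2=0$ and a two-dimensional space of $1$-cocycles. So the completed local rings of $\mathcal Z_v$ at closed points are formally smooth over $B_v$, of relative dimension $1+2$. The line is unique on the dense locus where the two diagonal characters differ. Thus $R_v$ is $\O$-flat and equidimensional of relative dimension $5$.

Choose a universal lift over the global deformation ring $R_S$ with determinant $\det\rho$, and put
\[
R=R_S\,\widehat\otimes_{\widehat\bigotimes R_u^\square}\ \widehat{\textstyle\bigotimes}_{u\in S}R_u .
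\]
We have $H^0(G_F,\mathrm{ad}^0\bar\rho(1))=0$, and $\bar\rho$ is odd. So for some $i$ the framed version of $R_S$ has a presentation over $\widehat\bigotimes R_u^\square$ with $i+|S|-1$ variables and $i+[F:\Q]$ relations \cite[Proposition 4.1.5]{Ki}. Removing the $4|S|-1$ framing variables, we see that every component of $R$ has dimension at least
\[
1+\bigl(3|S|+[F:\Q]+|\Sigma|\bigr)+\bigl(|S|-1-[F:\Q]\bigr)-\bigl(4|S|-1\bigr)=1+|\Sigma| .
\]

The $\theta_v$ make $R$ an algebra over $\Lambda=\O[[(1+p\Z_p)^\Sigma]]$. Let $y_m$ be the point of $\Lambda$ where every $\theta_v$ equals $\epsilon^{d_m}$ on inertia. We claim that $R$ is finite over $\Lambda$. It suffices to show that $R/\mathfrak Q$ is finite over $\O$ for each prime $\mathfrak Q$ in the fibre over $y_0$.

The fibre of $\mathcal Z_v$ over $y_0$ is $\O$-flat, and its points in characteristic zero have the shape \eqref{e:ord}. So at each $u\in S$ the representation over $R/\mathfrak Q$ lies on a component of an $\O$-flat local lifting ring. Above $p$, after the twist by $\kappa_v$, we may take a regular, crystalline and potentially diagonalizable component. Twist by $\chi_L$ and restrict to $LF_1E'$. This gives a map $R^{\rm pol}\to R/\mathfrak Q$, where $R^{\rm pol}$ is finite over $\O$ by Theorem \ref{t:BL}(2).

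Modulo the maximal ideal of $R^{\rm pol}$, the representation of $G_F$ has finite image. Since $R$ is topologically generated by traces and by the eigenvalues $\theta_v(\sigma)$, this quotient has dimension zero. Nakayama's lemma proves the claim.

Let $x$ be the point of $R$ given by $\rho$ and the $\mathrm{ur}(\alpha_v)$. It lies over $y=\lim y_m$. Let $R'$ be the reduced ring of a component through $x$. It is finite and torsion-free over $\Lambda$. Choose $b\in R'$ whose value at $x$ differs from its values at the other points over $y$. The minimal polynomial of $b$ has coefficients in $\Lambda$. By continuity of roots there are points $x_m$ of $R'$ over $y_m$ with $x_m(b)\to x(b)$.

The $x_m$ have bounded degree, so they are all defined over one finite extension of $\O$. Any limit point lies over $y$ and agrees with $x$ on $b$. By compactness $x_m\to x$, and the $x_m$ give the required representations.
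\end{proof}

\subsection{Poles on the supersingular locus}
We recall some standard geometry; see \cite{AG}. Let $N\ge4$ be prime to $p$. For each fractional ideal $\fa$, let $X_\fa/\O$ be the Hilbert modular scheme with $\mu_N$-level structure whose standard cusp is the Tate object $(\mathbb G_m\otimes\mathfrak d^{-1})/q^{\fa}$. It is smooth with geometrically irreducible fibres, and the $q$-expansion principle holds. Expansions are indexed by $\xi\in\fa$.

Put $X=\coprod X_\fa$, over all fractional ideals. A form of weight $k'$ is a section of $\omega^{k'}=\bigotimes\omega_v^{k'_v}$, with no parity condition. We have
\[
X(\C)=\SL_2(F)\backslash\bigl(\mathfrak H^{[F:\Q]}\times\GL_2(\mathbb A_F^\infty)\bigr)/K_1(N).
\]
So an adelic Hilbert modular form, multiplied by any unramified character of the determinant, is a form on $X$.

The partial Hasse invariant $h_v$ is a section of $\omega_v^{p-1}$ modulo $p$, with $q$-expansion $1$. The divisors $D_v=\{h_v=0\}$ are reduced, have no common components, and avoid the cusps. Put $h=\prod_{v\in\Sigma}h_v$. Its power $h^{p^m}$ lifts canonically modulo $p^{m+1}$. Let $X^\circ$ be the locus in the $p$-adic completion of $X$ where $h$ is invertible.

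For a prime $\fq\nmid N$, let $T_\fq$ be $\Nm\fq^{-1}$ times the sum of the pullbacks along the $\Nm\fq+1$ isogenies $A\to A/H$ with $H\subset A[\fq]$. Let $S_\fq$ be the pullback along $A\to A/A[\fq]$, divided by $\Nm\fq$ if $\fq\nmid p$ and by $p^{k'_v}$ if $\fq=v$. Up to a factor independent of the weight, $S_\fq$ is induced by an isomorphism of $p$-divisible groups. It therefore commutes with multiplication by $h^{p^m}$. On $q$-expansions,
\begin{equation}\label{e:T}
T_\fq=U_\fq+V_\fq S_\fq\quad(\fq\nmid p),\qquad T_v=U_v+p^{k'_v-1}V_vS_v .
\end{equation}
Here $(V_\fq f)_\fa=f_{\fa\fq}$, and $(U_\fq f)_\fa$ is the part of $f_{\fa\fq^{-1}}$ with exponents in $\fa$. The operator $U_v$ collects the \'etale subgroups $H$, and the other term comes from the canonical subgroup.

\begin{lemma}\label{l:pole}
Let $f$ be a section of $\omega^k$ on $X^\circ$. Suppose that, for each $j$, some power of $h$ times $f$ extends to all of $X$ modulo $\varpi^j$. If $T_vf=a_vf$ with $a_v\in\O$ for all $v\in\Sigma$, then $f$ extends to $X$ modulo every $\varpi^j$.
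\end{lemma}
\begin{proof}
The scheme $X$ modulo $\varpi^j$ is Cohen--Macaulay. So it suffices to extend $f$ across each generic point $z$ of $D_v$, for $v\in\Sigma$.

As $F_v=\Q_p$, the group $A[v^\infty]$ has height two and dimension one. By Serre--Tate theory the correspondence defining $T_v$ has the same local structure as for modular curves. Its two projections are finite and flat. Its special fibre is the union of two parts. One is the graph of the partial Frobenius $\Phi$, which is bijective and satisfies $\Phi^*h_v=h_v^p$. On the other, $H$ is generically \'etale and the projection $(A,H)\mapsto A/H$ is an isomorphism. There is a unique point over $z$, and it maps to $z'=\Phi(z)$.

So $T_v$ takes germs at $z'$ to germs at $z$. It preserves regular germs, because it is integral on the ordinary locus and $X$ is normal.

Now work modulo $\varpi$. Since $k_v=1$, the second term of $T_v$ is
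\[
V'g=h_v^{-1}\Phi^*g .
\]
Indeed, on $\omega_v$, the pullback along the canonical isogeny divided by $p$ is inverse to the pullback along Verschiebung, which is $h_v$. On the other factors of $\omega^k$ the isogeny induces isomorphisms. So if $g$ has a pole of order exactly $d\ge0$ at $z'$, then $V'g$ has a pole of order exactly $pd+1$ at $z$.

In particular, $U_v=T_v-V'$ takes regular germs to germs with at most a simple pole. Let $a$ be a uniformizer at $z$. On the second part of the correspondence it is the pullback of a function $b$ vanishing at $z'$. The projection formula gives $a^dU_vg=U_v(b^dg)$. So $U_vg$ has a pole of order at most $d+1$. For $d\ge1$ we conclude that $T_vg$ has a pole of order exactly $pd+1$.

Suppose inductively that $f$ is regular modulo $\varpi^j$ at every generic point $z$ of $D_v$. Write $f\equiv f_z+\varpi^jg_z\pmod{\varpi^{j+1}}$, where $f_z$ is regular and $g_z$ is a rational germ modulo $\varpi$. By hypothesis the pole orders of the $g_z$ are bounded, and $T_vg_{z'}-a_vg_z$ is regular. Choose $z'$ with maximal pole order $d$. If $d\ge1$, then $g_z$ has a pole of order $pd+1>d$, a contradiction. So $f$ is regular modulo $\varpi^{j+1}$.
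\end{proof}

\subsection{Proof of Theorem \ref{t:lift}}
If $\Sigma$ is empty, Lemma \ref{l:reg} applies to $\rho$. Otherwise fix orderings and apply it to the $\rho_m$ of Lemma \ref{l:approx}. We obtain forms $\pi_m$ of weight $k'=k+2d_m1_\Sigma$, unramified above $p$. Their conductors are bounded, since Swan conductors away from $p$ depend only on $\bar\rho$ and $\nu$. Choose $N$ prime to $p$ and so divisible that each $\pi_m$, with its Euler factors at $N$ removed, gives a form of level $N$.

Let $\lambda_m(\fm)$ be the Dirichlet coefficients of this partial $L$-function, in the unitary normalization. For an integral ideal $\fm$ and a totally positive $\xi\in F$, put
\[
c_m(\fm)=\lambda_m(\fm)\prod_{v\mid p}p^{v(\fm)(k'_v-1)/2},\qquad
\langle\xi\rangle_{k'}=\prod_{v\mid p}\bigl(\xi_vp^{-v(\xi)}\bigr)^{(k'_v-1)/2},
\]
using positive real square roots. The square of $\langle\xi\rangle_{k'}$ lies in $\Z_p^\times$. So we may assume that all these numbers lie in $\O$. Define
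\[
f_{m,\fa}=\sum_{0\ll\xi\in\fa}\langle\xi\rangle_{k'}\,c_m(\xi\fa^{-1})\,q^\xi .
\]
This is the usual expansion $\sum\xi^{(k'-1)/2}\lambda_m(\xi\fa^{-1})q^\xi$, multiplied by a character of $\fa$. Thus $f_m$ is a cusp form on $X$ over $\O$, and an eigenvector of $T_\fq$ and $S_\fq$ for $\fq\nmid N$. Comparing \eqref{e:T} with the Euler factors gives $S_\fq f_m=\Omega(\fq)f_m$.

We have $\langle\xi\rangle_{k'}\equiv\langle\xi\rangle_k\pmod{p^{m+1}}$. The Euler factors of $c_m$ also converge, uniformly in the prime:
\begin{itemize}
\item At $\fq\nmid Np$ they tend to the factor of $\rho_\fq\otimes\nu_\fq$.
\item At $v\mid p$ outside $\Sigma$ they are the crystalline factors of $\rho_{m,v}\otimes\kappa_v$. By Fontaine--Laffaille theory they tend to that of $\rho_v\otimes\kappa_v$.
\item At $v\in\Sigma$ they are $(1-\alpha_{v,m}T)^{-1}(1-p^{2d_m}\beta_{v,m}T)^{-1}$, with limit $(1-\alpha_vT)^{-1}$.
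\end{itemize}
By the $q$-expansion principle, the $f_m/h^{2p^m}$ converge to a cuspidal section of $\omega^k$ on $X^\circ$. The limit satisfies the first hypothesis of Lemma \ref{l:pole}, and $S_\fq$ acts on it by $\Omega(\fq)$.

We get one limit for each of the $2^{|\Sigma|}$ orderings, and they differ only in their Euler factors at $\Sigma$. By (c) and the identity
\[
\frac{\alpha}{1-\alpha T}-\frac{\beta}{1-\beta T}=\frac{\alpha-\beta}{(1-\alpha T)(1-\beta T)},
\]
there is a nonzero $\O$-linear combination $f$ of these limits with Euler factor $(1-\alpha_vT)^{-1}(1-\beta_vT)^{-1}$ at every $v\in\Sigma$. Since $\alpha_v\beta_v=\Omega(v)$, formula \eqref{e:T} gives $T_vf=(\alpha_v+\beta_v)f$. It also shows that, for $\fq\nmid Np$, the operator $T_\fq$ acts on $f$ by the trace of $(\rho_\fq\otimes\nu_\fq)(\Frob_\fq)$.

By Lemma \ref{l:pole} and formal GAGA on a toroidal compactification, each $f_\fa$ is a classical cusp form of weight $k$. Multiplying by a character of $\fa$, we obtain forms
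\[
\tilde f_\fa=\Nm\fa^{1/2}\sum_{0\ll\xi\in\fa}\xi^{(k-1)/2}\lambda(\xi\fa^{-1})q^\xi
\]
for a function $\lambda$ on ideals. They satisfy $\tilde f_{\mu\fa}(z)=\mu^{k/2}\tilde f_\fa(\mu z)$ for totally positive $\mu$. The corresponding adelic function is therefore invariant under $\GL_2^+(F)$, and not only under $\SL_2(F)$. It is a Hilbert cusp form of weight $k$ with the required Hecke eigenvalues. \qed

\section{Proof of Theorem \ref{t:B}}

If $M=2$, the datum is $\{\{\frac12,\dots,\frac12\},\{1,\dots,1\}\}$ modulo $\Z$, and Theorem \ref{t:A} applies with the forms given in \cite[\S1]{I}. So let $M\ge3$ and $W=W_\HD$.

Suppose that $W$ is one-dimensional, reducible or induced. The characters involved are de Rham by Proposition \ref{p:mot}, so they come from algebraic Hecke characters. Hence $W$ is automorphic over $K$.

In the remaining cases Proposition \ref{p:mot}(2) applies. By Tate's lifting theorem (see \cite{Pa}), there is an almost everywhere unramified representation $\rho$ of $G_{K^+}$, with determinant of finite order, such that
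\begin{equation}\label{e:tw}
W\cong\rho|_{G_K}\otimes\chi
\end{equation}
for a character $\chi$. This $\rho$ is totally odd. If its image is finite, it comes from a Hilbert cusp form of parallel weight one \cite{PS}. Then $\chi$ is de Rham, and again $W$ is automorphic over $K$.

Otherwise the Zariski closure of the image of $W$ contains $\SL_2$. By \cite[Lemmas 7.1.1--7.1.3]{ACC}, an irreducible compatible system of rank two which is neither induced nor a twist of an Artin representation has residual image containing a conjugate of $\SL_2(\F_p)$ for a set of primes $p$ of density one. No regularity is assumed there. By Chebotarev's theorem, $P_\wp$ has distinct roots for a set of $\wp$ of density one. We may therefore choose a prime $p\ge7$ such that
\begin{itemize}
\item $p$ splits completely in $K$, and Proposition \ref{p:mot}(1) applies with $\ell=p$;
\item the residual image for $\ell=p$ contains a conjugate of $\SL_2(\F_p)$;
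\item $P_\wp$ has distinct roots for all $\wp\mid p$.
\end{itemize}
Take $\ell=p$ in \eqref{e:tw}. For a place $v\mid p$ of $K^+$, choose $\wp\mid v$. Let $i$ be the smaller Hodge--Tate weight of $W$ at $\wp$, and put $\kappa_v=\chi_\wp\epsilon^i$. Then $\rho$ satisfies (b) and (c) of \S\ref{s:nu}, with $k_v\le n$. The image of $\bar\rho$ contains a conjugate of $\SL_2(\F_p)$, since that group is perfect.

We now use two results of Snowden \cite[\S8]{Sn}. They hold for $p\ge7$ and odd $\bar\rho$ that remain irreducible after adjoining $\zeta_p$. First, $\bar\rho$ becomes modular over a totally real Galois extension $F/K^+$, which can be taken split at $p$ and linearly disjoint from the field cut out by $\bar\rho$. Second, residual modularity descends along solvable totally real extensions over which the irreducibility condition persists. Hence Theorem \ref{t:lift} applies to $\rho|_{G_{F'}}$ for every field $K^+\subset F'\subset F$ with $\mathrm{Gal}(F/F')$ solvable.

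Let $\pi$ be the resulting form over $F'$, and put $L=KF'$. By \eqref{e:WD}, the base change of $\pi$ to $L$, twisted by $\psi_L^{-1}$, corresponds to $\rho|_{G_L}\otimes\chi_L$. This representation and $W|_{G_L}$ are both de Rham, and they differ by a character. That character is therefore de Rham, and comes from an algebraic Hecke character. So $W$ is automorphic over $KF'$. The case $F'=F$ gives the automorphy statement.

By Brauer's theorem, the trivial character of $\mathrm{Gal}(KF/K)=\mathrm{Gal}(F/K^+)$ can be written as $\sum n_i\,\mathrm{Ind}\,\chi_i$, where each $\chi_i$ is a character of a solvable subgroup $\mathrm{Gal}(KF/KF'_i)$. Let $\Pi_i$ correspond to $W$ over $KF'_i$. Up to finitely many Euler factors,
\[
L(W,s)=\prod_iL(\Pi_i\otimes\chi_i,s)^{n_i},
\]
and the right side is meromorphic on $\C$. \qed

\begin{remark}\label{r:Serre}
The field $F$ is used only to make $\bar\rho$ modular. If $\bar\rho$ is modular over $K^+$ for one prime $p$ as above, the proof shows that $W_\HD$ is automorphic over $K$. In particular, Serre's conjecture over $K^+$ implies Theorem \ref{t:B} with $F=K^+$.
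\end{remark}

\end{document}
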